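\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Thr}{\mathrm{Thr}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{When to Limit Market Entry under Private Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regulator of a market for differentiated plans can let every provider sell at a price of its choosing (the Free Market), or admit only those who accept a low common price (Limited Entry). Essaidi, Goldner, and Weinberg showed that consumers prefer Limited Entry when their values are MHR with decreasing density and all providers have the same cost. We study providers with \emph{private costs}. The Free Market then has a real advantage, since its prices steer consumers toward efficient providers, and its equilibria have no known closed form.

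We show that the same condition on values still suffices, provided that costs have a decreasing density: every symmetric Bayes--Nash equilibrium of the Free Market is weakly worse for consumers than Limited Entry at a single price. This holds for every number of providers when purchase is optional, and beyond an explicit market size when it is mandatory. None of the three distributional hypotheses can be dropped. We also prove a Bulow--Klemperer theorem for regulation. Limited Entry with $\lceil en/2\rceil+1$ providers does at least as well as the \emph{optimal} mechanism with $n$ providers (for all $n\geq2$ under optional purchase, and for large $n$ under mandatory purchase), and the constant $e/2$ is tight.
\end{abstract}

\section{Introduction}

A government that runs a health insurance exchange must decide whom to let in, and so must an employer that assembles a menu of plans. Admitting every provider gives consumers the most variety. Admitting only the cheapest makes providers compete for a place, which lowers prices.

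Essaidi, Goldner, and Weinberg~\cite{EGW} analyzed this tradeoff for providers with identical costs. In their model the threat of excluding a single provider drives every price down to cost, and they point out that this is favorable to Limited Entry. A regulator who asks for bids, however, usually does so because costs differ and she does not know them. Both sides of the tradeoff then move against her. Excluding one provider only brings the price down to the highest cost, so a low price may require excluding most of the market. Meanwhile the Free Market lets efficient providers attract most consumers with low prices, and keeps inefficient providers available to the few consumers who value them highly.

We therefore ask: \emph{when costs are private, does limiting entry still help consumers, and how does it compare with the best possible regulation?}

\subsection{Model and Results}

There are $n\geq 2$ providers. A consumer's values for their plans are i.i.d.\ from a distribution $F$ with mean $\mu$, whose support starts at $0$. Each provider privately knows its cost per consumer, and costs are i.i.d.\ from $G$ on $[0,\bar c]$. Purchase is either \emph{mandatory}, as in~\cite{EGW}, or \emph{optional}.

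In the Free Market each provider posts a price, and $\FM$ denotes consumer utility in a symmetric Bayes--Nash equilibrium. Under Limited Entry with \emph{threshold} $\tau$, the regulator admits exactly the providers who are willing to sell at price $\tau$. If purchase is mandatory and fewer than two are willing, she awards the market by a second-price auction. We write $\Thr_n(\tau)$ for the resulting consumer utility. Section~\ref{sec:prelim} gives the formal definitions.

\begin{definition}[Admissible Market]
The pair $(F,G)$ is \emph{admissible} if $F$ has a monotone hazard rate (MHR), $F$ has decreasing density, and $G$ has decreasing density.
\end{definition}

The two conditions on $F$ are those under which~\cite{EGW} verify their Limit-Entry Condition. Our first main result shows that they continue to suffice with private costs.

\begin{theorem}\label{thm:main}
Let $(F,G)$ be admissible. The Free Market has a symmetric equilibrium. Fix any symmetric equilibrium, pure or mixed, and let $p_0$ be the lowest price in its support.
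\begin{enumerate}
\item[(a)] If purchase is optional, then $\Thr_n(p_0)\geq\FM$.
\item[(b)] If purchase is mandatory, then some $\tau\leq p_0$ satisfies
\[
\Thr_n(\tau)\ \geq\ \FM+(1-G(\tau))^n\Big(\mu-\frac{2\bar c}{n+1}\Big).
\]
In particular, $\Thr_n(\tau)\geq\FM$ whenever $n+1\geq 2\bar c/\mu$.
\end{enumerate}
\end{theorem}

Part (a) is a concrete policy: take the lowest price that the Free Market ever produces, and remove every provider who cannot match it. In part (b), if values and costs are both uniform on $[0,1]$, then three providers are enough.

The proof never solves for the equilibrium. A provider with cost zero earns information rents, and these force $p_0$ to be high enough that many providers can afford to match it. The number who can is, in expectation, at least total sales divided by the sales of a provider at $p_0$. A single-crossing argument then shows that this many plans at one price are worth at least as much to consumers as the whole dispersed menu.

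Our second main result uses a stronger benchmark. Let $\OPT_n$ be the highest consumer utility achievable with $n$ providers by any Bayesian incentive compatible and individually rational mechanism, even one that observes consumers' values and uses arbitrary transfers.

\begin{theorem}\label{thm:opt}
Let $(F,G)$ be admissible and let $m=\lceil en/2\rceil+1$. If purchase is optional, then for every $n\geq2$ some threshold $\tau$ satisfies $\Thr_m(\tau)\geq\OPT_n$. If purchase is mandatory, the same holds for all sufficiently large $n$.
\end{theorem}

Thus recruiting about $36\%$ more providers is worth as much as replacing a single price with the optimal mechanism.

A threshold refers to the level of prices, whereas the regulator of~\cite{EGW} uses only their order. We can also handle such a regulator, up to a small loss. Let $\Rank_n(k)$ be consumer utility when the $k$ lowest bidders are admitted at the lowest rejected bid, and let $C_k$ be the expected $k$-th lowest cost.

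\begin{theorem}\label{thm:rank}
Let $(F,G)$ be admissible, let $G$ also be MHR, and let purchase be mandatory. For every $n\geq2$ and every symmetric equilibrium, some $k\in\{1,\dots,n-1\}$ satisfies
\[
\Rank_n(k)\ \geq\ \FM-2(C_{k+1}-C_k).
\]
\end{theorem}

The loss is $2\bar c/(n+1)$ for uniform costs. It vanishes as costs become identical, which is the case treated in~\cite{EGW}.

Finally, we show that these results are sharp. The next proposition applies to every \emph{Limited Entry rule}, meaning any rule that selects providers on the basis of their costs and has them sell at a common price that covers those costs.

\begin{proposition}\label{prop:examples}
Let purchase be mandatory. Each statement below holds for all sufficiently large $n$, and ``the Free Market'' refers to one of its symmetric equilibria.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, there is an admissible market in which no Limited Entry rule beats the Free Market by more than $\varepsilon$, although all Free Market markups tend to $1$.
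\item[(ii)] For every $1\leq r<e/2$, there is an admissible market in which every Limited Entry rule with $\lfloor rn\rfloor$ providers falls short of $\OPT_n$. The same is true of the Free Market for every $1\leq r<e$.
\item[(iii)] For each of the three conditions defining admissibility, there is a market that satisfies the other two, has $n+1\geq2\bar c/\mu$, and in which the Free Market strictly beats every Limited Entry rule.
\end{enumerate}
\end{proposition}

\subsection{Related Work}

The demand model is due to Perloff and Salop~\cite{PS}. Our question and our conditions on $F$ come from~\cite{EGW}. Johnson, Rhodes, and Wildenbeest~\cite{JRW} study a platform that displays only the cheapest sellers, also with identical costs. Spulber~\cite{Spulber} studies price competition with private costs.

The closest work with private costs is by Saban and Weintraub~\cite{SW}. They characterize optimal mechanisms for procuring an assortment, and they study first-price auctions with restricted entry in a two-supplier Hotelling model. Yang and Zentefis~\cite{YZ} characterize efficient regulation of an oligopoly with private costs, using transfers and yardstick price caps, and also discuss admitting only the lowest-priced firms. We know of no earlier result that ranks Limited Entry against the Free Market with private costs, many providers, and a nonparametric class of distributions.

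A threshold is a form of price control. Amador and Bagwell~\cite{AB} study price caps for a monopolist with a private cost, including caps that exclude high-cost types. Bulow and Klemperer~\cite{BK12} show that, in a competitive market with rationing, the effect of a price control on consumers depends on the curvature of demand and supply.

Theorem~\ref{thm:opt} follows the program of Bulow and Klemperer~\cite{BK96} and Eden et al.~\cite{Eden}, which measures a simple mechanism by the number of extra bidders it needs. Its factor $e$ has the same origin as the known factor $e$ between welfare and monopoly revenue for MHR distributions~\cite{DRY}. The envelope, single-crossing, and majorization arguments we use are standard tools.

\subsection{Brief Summary}

In admissible markets, consumers do at least as well with one low price and fewer providers as with the dispersed prices of the Free Market. With a constant factor more providers, they do at least as well as under any regulation. Like the main results of~\cite{EGW}, ours concern symmetric markets and symmetric equilibria. We do not know whether the restrictions on $n$ under mandatory purchase can be removed. We also do not analyze the variant of Limited Entry in which admitted providers are paid their own sealed bids.

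\section{Notation and Preliminaries}\label{sec:prelim}

Values $v_1,\dots,v_n$ are i.i.d.\ from $F$, which has density $f$, finite mean $\mu$, and support $[0,\bar v]$ with $\bar v\leq\infty$. Costs $c_1,\dots,c_n$ are independent of the values and i.i.d.\ from $G$, which has density $g$ and support $[0,\bar c]$ with $\bar c<\infty$. Write $\Fb=1-F$ and $\Gb=1-G$. Let $V_k$ be the expected maximum of $k$ values, with $V_0=0$. Let $c_{(k)}$ be the $k$-th lowest cost and $C_k=\E[c_{(k)}]$, with $C_0=0$.

\medskip\noindent\textbf{Consumer Utility:} A consumer chooses the available plan that maximizes value minus price, unless her outside option $w$ is better. Purchase is \emph{mandatory} if $w=-\infty$, in which case starting both supports at $0$ is only a normalization. It is \emph{optional} if $0\leq w<\bar v$. Consumer utility is the expected utility of her choice, over both values and costs.

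\medskip\noindent\textbf{Free Market Setting:} A strategy assigns a possibly random price $P\geq0$ to each cost. If its rivals follow this strategy, a provider who charges $p$ has expected demand
\[
Q(p)=\Pr\Big[v_1-p>\max\big\{w,\ \max_{j\geq2}(v_j-P_j)\big\}\Big].
\]
The function $Q$ is continuous and non-increasing. The strategy is a \emph{symmetric equilibrium} if, almost surely, the price of a provider with cost $c$ maximizes $(p-c)Q(p)$ over $p\geq0$.

\medskip\noindent\textbf{Limited Entry Setting:} The regulator lowers a common price continuously, and providers may quit at any time. When she stops, those who remain sell at the current price. Quitting when the price reaches one's cost is a dominant strategy, and we evaluate the outcome under it.\footnote{One could let admitted providers discount below the final price. Quitting at cost remains optimal and consumers can only gain, so Theorems~\ref{thm:main}--\ref{thm:rank} continue to hold.} The \emph{threshold rule} stops at price $\tau$. Under mandatory purchase it stops earlier if only one provider remains. The \emph{rank rule} stops when $k$ providers remain, so under mandatory purchase
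\[
\Rank_n(k)=V_k-C_{k+1}.
\]

To compute $\Thr_n$, recall that if $Z_1,\dots,Z_n$ are i.i.d.\ with CDF $L$, then
\begin{equation}\label{eq:max}
\E\max\{a,Z_1,\dots,Z_n\}=a+\int_a^\infty\big(1-L(z)^n\big)\,dz .
\end{equation}
For $\alpha\in[0,1]$ and $a\geq0$, define
\[
L_\alpha(z)=1-\alpha\Fb(z),\qquad W_n(\alpha,a)=\int_a^\infty\big(1-L_\alpha(z)^n\big)\,dz .
\]
If each provider is admitted with probability $\alpha$, then $L_\alpha(z)^n$ is the probability that no admitted plan has value above $z$. In particular, $W_n(\alpha,0)=\E[V_N]$ for $N\sim\mathrm{Bin}(n,\alpha)$. With $\alpha=G(\tau)$, we get
\begin{align}
\Thr_n(\tau)&=w+W_n(\alpha,w+\tau)&&\text{(optional purchase)},\label{eq:thropt}\\
\Thr_n(\tau)&=W_n(\alpha,0)+(1-\alpha)^n\mu-\tau-\E(c_{(2)}-\tau)^+&&\text{(mandatory purchase)}.\label{eq:thrman}
\end{align}

\subsection{Distributional Properties}

A distribution has \emph{decreasing density} if its density is non-increasing on its support. We take such densities to be right-continuous and zero outside the support. The distribution $F$ is \emph{MHR} if its hazard rate $h=f/\Fb$ is non-decreasing on $[0,\bar v)$. Equivalently, $\Fb$ is log-concave on $\mathbb R$. If $F$ has both properties, then $0<f(0)=h(0)<\infty$.

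We use the following fact several times. It follows by writing the weight as an integral of the indicators of its superlevel sets.

\begin{lemma}\label{lem:weights}
Let $\xi$ and $\omega\xi$ be integrable on an interval, where $\omega\geq0$. If $\omega$ is non-decreasing and $\xi$ has nonnegative integral over every final segment of the interval, then $\int\omega\xi\geq0$. The same holds for non-increasing $\omega$ and initial segments.
\end{lemma}

We also use Pr\'ekopa's theorem~\cite{Prekopa}: if $\Phi(z,p)$ is log-concave on $\mathbb R^2$, then $\int\Phi(z,p)\,dz$ is log-concave in $p$.

\subsection{Virtual Cost Preliminaries}

A general mechanism collects cost reports, assigns each consumer to a provider or to her outside option (possibly using her values), and makes payments to providers at the consumers' expense. It must be Bayesian incentive compatible and interim individually rational for providers. The \emph{virtual cost} is $\psi(c)=c+G(c)/g(c)$, which is increasing when $G$ has decreasing density.

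By Myerson's lemma~\cite{Myerson}, the expected payment to provider $i$ is at least the expectation of $\psi(c_i)$ times its market share. This bound is attainable whenever the share is non-increasing in $c_i$. Maximizing pointwise gives the standard formula
\begin{equation}\label{eq:opt}
\OPT_n=\E\max\big\{w,\ v_1-\psi(c_1),\dots,v_n-\psi(c_n)\big\}.
\end{equation}

\section{Best Responding with Private Costs}\label{sec:design}

This section collects the properties of equilibria that we need. We begin with existence, which is proved in Appendix~\ref{app:exist}.

\begin{proposition}\label{prop:exist}
If $F$ is MHR and $h(0)>0$, then there is a symmetric equilibrium with all prices at most $\bar c+1/h(0)$.
\end{proposition}

Now fix any symmetric equilibrium. Let $p_0$ be the lowest point in the support of $P$, and let $x_0=Q(p_0)$. Let
\[
\Pi(c)=\sup_{p\geq0}\,(p-c)Q(p)\qquad(c\geq0)
\]
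be the best profit available at cost $c$. It is finite, nonnegative, convex, non-increasing, and $1$-Lipschitz. Let $x(c)$ be the negative of its right derivative, so $x$ is non-increasing. If $p$ is optimal at cost $c$, then $-Q(p)$ is a subgradient of $\Pi$ at $c$. Since $\Pi$ is differentiable almost everywhere, $Q(P)=x(c)$ almost surely.

\begin{lemma}\label{lem:envelope}
For any $F$ and $G$, we have $\Pi(0)=p_0x_0>0$. Moreover, $0\leq x\leq x_0$ and
\begin{equation}\label{eq:rent}
\int_0^{\bar c}x(c)\,dc\ \leq\ p_0x_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose prices $p_j\to p_0$ such that each $p_j$ is optimal at some cost $c_j\geq0$. Fix $p>p_0$. For large $j$ we have $p_j<p$, so optimality gives
\[
p_jQ(p_j)-pQ(p)\ \geq\ c_j\big(Q(p_j)-Q(p)\big)\ \geq\ 0 .
\]
Hence $pQ(p)\leq p_0x_0$ for all $p\geq p_0$. It follows that $\Pi(c)\leq PQ(P)\leq p_0x_0$ for almost every $c$, and by continuity $\Pi(0)=p_0x_0$. This is positive because $Q$ is continuous and $Q(0)>0$.

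Thus $p_0$ is optimal at cost $0$, so $\Pi(c)\geq\Pi(0)-cx_0$, and convexity gives $x\leq x_0$. Finally, $\int_0^{\bar c}x=\Pi(0)-\Pi(\bar c)\leq\Pi(0)$.
\end{proof}

The next lemma shows that many providers can afford the price $p_0$.

\begin{lemma}\label{lem:afford}
If $G$ has decreasing density, then $\E[Q(P)]\leq G(p_0)\,x_0$.
\end{lemma}

\begin{proof}
For $s\in(0,x_0)$, the set $\{c\in[0,\bar c]:x(c)>s\}$ is an initial segment. Let $y(s)$ be its length, so that $\int_0^{x_0}y=\int_0^{\bar c}x$. Since $G$ is concave on $[0,\infty)$, Jensen's inequality and~\eqref{eq:rent} give
\[
\E[Q(P)]=\E[x(c)]=\int_0^{x_0}G(y(s))\,ds\ \leq\ x_0\,G\Big(\frac1{x_0}\int_0^{x_0}y(s)\,ds\Big)\ \leq\ x_0\,G(p_0).\qedhere
\]
\end{proof}

Under mandatory purchase we need a finer bound, because the regulator must pay more than $\tau$ when costs turn out to be high. Here $x_0\geq\E[Q(P)]=1/n$. The integral $\int_0^1(1-\alpha q)^{n-1}dq$ decreases continuously from $1$ to $1/n$ as $\alpha$ goes from $0$ to $1$. We can therefore define $\alpha\in[0,1]$ and $\tau\in[0,\bar c]$ by
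\begin{equation}\label{eq:alpha}
x_0=\int_0^1(1-\alpha q)^{n-1}\,dq,\qquad G(\tau)=\alpha .
\end{equation}
In words, $\tau$ is the threshold at which a provider with cost zero has the same demand as in the Free Market. Note that $n\alpha x_0=1-(1-\alpha)^n$.

\begin{lemma}\label{lem:price}
If purchase is mandatory and $G$ has decreasing density, then
\[
p_0\ \geq\ \tau+\frac1{x_0}\int_\tau^{\bar c}\Gb(c)^{n-1}\,dc .
\]
\end{lemma}

\begin{proof}
Let $\tilde x(c)=x_0$ for $c\leq\tau$, and $\tilde x(c)=\Gb(c)^{n-1}$ for $c>\tau$. We claim that $\int_t^{\bar c}xg\geq\int_t^{\bar c}\tilde xg$ for every $t\in[0,\bar c]$.

For $t\geq\tau$, this is the usual feasibility constraint on interim allocations~\cite{Border}. By symmetry, $n\int_t^{\bar c}xg$ is the probability that the chosen provider has cost above $t$. This is at least the probability $\Gb(t)^n$ that all providers do, which equals $n\int_t^{\bar c}\tilde xg$. For $t<\tau$, we use $x\leq x_0$ and~\eqref{eq:alpha}:
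\[
\int_t^{\bar c}xg\ \geq\ \frac1n-x_0G(t)=\frac{(1-\alpha)^n}{n}+x_0\big(\alpha-G(t)\big)=\int_t^{\bar c}\tilde xg .
\]
The weight $1/g$ is non-decreasing on $(0,\bar c)$, so Lemma~\ref{lem:weights} gives $\int_0^{\bar c}x\geq\int_0^{\bar c}\tilde x$. Combining this with~\eqref{eq:rent} proves the lemma.
\end{proof}

\section{Comparing the Two Markets}\label{sec:eval}

We now compare dispersed prices with a single price. Measure prices relative to $p_0$, and let
\[
L(z)=\E\big[F(z+P-p_0)\big]
\]
be the CDF of $v-(P-p_0)$. Suppose that we replace each provider by one who charges $p_0$ with probability $\alpha$ and is absent otherwise. The next lemma says that if this replacement does not raise the demand of a provider at $p_0$, then it does not hurt consumers. Its first part uses MHR, and its second part uses decreasing density.

\begin{lemma}[Pooling]\label{lem:pool}
Let $F$ be MHR with decreasing density, $\alpha\in[0,1]$, and $a\in[0,\bar v)$.
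\begin{enumerate}
\item[(i)] If $L\geq L_\alpha$ at some point of $[0,\bar v)$, then $L\geq L_\alpha$ at all larger points.
\item[(ii)] If $\int_a^{\bar v}L^{n-1}f\geq\int_a^{\bar v}L_\alpha^{n-1}f$, then $\int_a^\infty(1-L^n)\leq W_n(\alpha,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both functions equal $1$ for $z\geq\bar v$. For $0\leq z<\bar v$,
\[
L(z)-L_\alpha(z)=\Fb(z)\left(\alpha-\E\left[\frac{\Fb(z+P-p_0)}{\Fb(z)}\right]\right).
\]
The ratio is non-increasing in $z$, because $\Fb$ is log-concave and $P\geq p_0$. This proves (i).

The hypothesis of (ii) rules out $L<L_\alpha$ on all of $[a,\bar v)$. Let $z^*\in[a,\bar v)$ be the first point at which $L\geq L_\alpha$. If $z^*=a$, the conclusion follows from (i). Otherwise, by continuity, $L(z^*)$ and $L_\alpha(z^*)$ have a common value $\ell$. For every $z\in[a,\bar v)$, we claim that
\begin{align*}
L(z)^n-L_\alpha(z)^n&=\frac n{n-1}\int_{L_\alpha(z)}^{L(z)}u\cdot(n-1)u^{n-2}\,du\\
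&\geq\frac{n\ell}{n-1}\big(L(z)^{n-1}-L_\alpha(z)^{n-1}\big)\\
&\geq\frac{n\ell}{n-1}\cdot\frac{f(z)}{f(z^*)}\big(L(z)^{n-1}-L_\alpha(z)^{n-1}\big).
\end{align*}
For $z\geq z^*$, the two inequalities hold because $L(z)\geq L_\alpha(z)\geq\ell$ and $f(z)\leq f(z^*)$. For $z<z^*$, they hold because $L(z)\leq L_\alpha(z)\leq\ell$ and $f(z)\geq f(z^*)$. The last line has nonnegative integral over $[a,\bar v)$ by hypothesis, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence follows from Proposition~\ref{prop:exist}.

\emph{Part (a).} Let $a=w+p_0$ and $\alpha=G(p_0)>0$. A provider at $p_0$ wins a consumer whose value for it is $z$ when $z>a$ and $z>v_j-(P_j-p_0)$ for every rival $j$. Hence
\[
x_0=\int_a^{\bar v}L^{n-1}f ,
\]
and $a<\bar v$ because $x_0>0$. By~\eqref{eq:max}, $\FM=w+\int_a^\infty(1-L^n)$. In view of~\eqref{eq:thropt}, we must show that $\int_a^\infty(1-L^n)\leq W_n(\alpha,a)$.

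If $L(a)\geq L_\alpha(a)$, this follows from Lemma~\ref{lem:pool}(i). Otherwise,
\[
\alpha\int_a^{\bar v}L^{n-1}f\ \geq\ \E[Q(P)]\ =\ \frac{1-L(a)^n}{n}\ \geq\ \frac{1-L_\alpha(a)^n}{n}\ =\ \alpha\int_a^{\bar v}L_\alpha^{n-1}f .
\]
The first step is Lemma~\ref{lem:afford}. The second holds because $1-L(a)^n$ is the probability of a purchase. The last uses $L_\alpha'=\alpha f$. Now Lemma~\ref{lem:pool}(ii) applies.

\emph{Part (b).} Define $\alpha$ and $\tau$ by~\eqref{eq:alpha}. Lemma~\ref{lem:price} gives $\tau\leq p_0$. Substituting $q=\Fb(z)$ in~\eqref{eq:alpha} shows that $\int_0^{\bar v}L^{n-1}f=x_0=\int_0^{\bar v}L_\alpha^{n-1}f$. By~\eqref{eq:max} and Lemma~\ref{lem:pool}(ii) with $a=0$,
\begin{equation}\label{eq:fmbound}
\FM\ \leq\ \E\max\big\{0,\ \max_i(v_i-P_i+p_0)\big\}-p_0\ \leq\ W_n(\alpha,0)-p_0 .
\end{equation}

It remains to bound the price under Limited Entry. Let $N$ be the number of costs that are at most $\tau$. We have $\Pr[N=1,\ c_{(2)}>t]=n\alpha\Gb(t)^{n-1}$ for $t\geq\tau$. Since $n\alpha\leq1/x_0$, Lemma~\ref{lem:price} gives
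\[
\E\big[(c_{(2)}-\tau)\mathbf 1\{N=1\}\big]=n\alpha\int_\tau^{\bar c}\Gb^{\,n-1}\ \leq\ p_0-\tau .
\]
Given $N=0$, the variables $c_i-\tau$ are i.i.d.\ with a decreasing density on $[0,\bar c-\tau]$. They are therefore stochastically dominated by uniform variables on $[0,\bar c]$, and their second-lowest has mean at most $2\bar c/(n+1)$. Thus
\[
\tau+\E(c_{(2)}-\tau)^+\ \leq\ p_0+(1-\alpha)^n\frac{2\bar c}{n+1}.
\]
Substituting this in~\eqref{eq:thrman} and comparing with~\eqref{eq:fmbound} completes the proof.
\end{proof}

\section{Comparing Limited Entry with Optimal Regulation}\label{sec:opt}

This section proves Theorem~\ref{thm:opt}. Throughout, $(F,G)$ is admissible and $m=\lceil en/2\rceil+1$. Note that $n+1\leq m\leq2n$ for all $n\geq2$. We first find a threshold at which an optimally regulated provider adds at most $e/2$ times as much consumer utility as a provider who faces the threshold. We then pass from one provider to the whole market.

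For a threshold $t$, let $a(t)=w+t$ under optional purchase, and let $a(t)=0$ under mandatory purchase. Let $\bar t=\bar v-w$ in the first case and $\bar t=\infty$ in the second. For $t\in[0,\bar t)$, define
\[
\lambda(t)=\frac{\int_{a(t)}^{\bar v}L_{G(t)}^{m-1}\,f}{\int_{a(t)}^{\bar v}L_{G(t)}^{m-1}\,\Fb}.
\]

\begin{lemma}\label{lem:tau}
There is a $\tau\in(0,\bar t)$ such that $\alpha=G(\tau)$ and $\lambda=\lambda(\tau)$ satisfy
\begin{equation}\label{eq:tangent}
G(c)\leq\alpha\big(1+\lambda(c-\tau)\big)\qquad\text{for all }c\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\lambda(\cdot)$ is continuous, and MHR gives $\lambda(t)\geq h(a(t))>0$. Hence $\int_0^{\bar t}\lambda(s)\,ds=\infty$. Under mandatory purchase this is immediate, and under optional purchase it follows from $\int_0^th(w+s)\,ds=\log\big(\Fb(w)/\Fb(w+t)\big)$.

The function $\log G(t)-\int_0^t\lambda(s)\,ds$ therefore tends to $-\infty$ at both ends of $(0,\bar t)$. Let $\tau$ maximize it. The one-sided first-order conditions give $g(\tau)\leq\lambda\alpha\leq g(\tau-)$. Since $G$ is concave on $[0,\infty)$, this implies~\eqref{eq:tangent}.
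\end{proof}

Fix these $\tau$, $\alpha$, and $\lambda$, and write $a=a(\tau)$. Define
\[
K=L_\alpha^{m-1},\qquad R(p)=\int_a^\infty K(z)\,\Fb(z+p-\tau)\,dz .
\]
Here $R(p)$ is the utility that one more plan at price $p$ adds, when $m-1$ providers face the threshold and the outside option is $a-\tau$.

\begin{lemma}\label{lem:one}
$\E[R(\psi(c))]\leq\frac e2\,\alpha R(\tau)$.
\end{lemma}

\begin{proof}
Since $F$ has decreasing density, $L_\alpha$ is concave on $[0,\infty)$, so $K(z)\mathbf 1\{z\geq a\}$ is log-concave. Since $\Fb$ is also log-concave, Pr\'ekopa's theorem shows that $R$ is log-concave. Moreover, $R'(\tau)=-\int_a^{\bar v}Kf=-\lambda R(\tau)$. Hence
\[
R(p)\leq R(\tau)\,\phi(p),\qquad\text{where }\phi(p)=e^{-\lambda(p-\tau)}.
\]

For $u\in(0,1)$, let $\Psi(u)=\psi(G^{-1}(u))$ and $\Psi_0(u)=\tau+(2u/\alpha-1)/\lambda$. Using $\psi g=(cG)'$ and then~\eqref{eq:tangent},
\[
\int_0^u\Psi=u\,G^{-1}(u)\ \geq\ u\Big(\tau+\frac{u/\alpha-1}{\lambda}\Big)=\int_0^u\Psi_0 .
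\]
Convexity of $\phi$ gives $\phi(\Psi_0)-\phi(\Psi)\geq\lambda\phi(\Psi)(\Psi-\Psi_0)$. The weight $\phi(\Psi(u))$ is bounded and non-increasing in $u$, so the right side has nonnegative integral by Lemma~\ref{lem:weights}. Therefore
\[
\E[\phi(\psi(c))]=\int_0^1\phi(\Psi)\ \leq\ \int_0^1e^{1-2u/\alpha}\,du\ \leq\ \frac{e\alpha}{2}.\qedhere
\]
\end{proof}

For the next step, define
\[
\rho=\frac{m-1}{n-1}>1,\qquad\kappa=\frac{\rho(m+1)}{m+\rho},\qquad\eta=(n-1)\kappa+1-\frac{en}2 .
\]

\begin{lemma}\label{lem:many}
$W_m(\alpha,a)+a-\tau\geq\OPT_n+\eta\,\alpha R(\tau)$, and $\eta\geq\max\{0,\,2-\rho\}$.
\end{lemma}

\begin{proof}
Let $T(z)=\E[\Fb(z+\psi(c)-\tau)]$. Since $a-\tau\geq w$, equations~\eqref{eq:opt} and~\eqref{eq:max} give
\[
\OPT_n\leq a-\tau+\int_a^\infty\big(1-(1-T)^n\big).
\]
For the first claim it thus suffices to show that $\int_a^\infty\big((1-T)^n-L_\alpha^m\big)\geq\eta\,\alpha R(\tau)$.

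Bound the convex function $y^n$ from below by its tangent at $y=L_\alpha^\rho$, where $y^{n-1}=K$. This gives
\begin{align}
(1-T)^n-L_\alpha^m&\geq nK(1-T)-(n-1)KL_\alpha^\rho-KL_\alpha\notag\\
&=(n-1)K(1-L_\alpha^\rho)+K(1-L_\alpha)-nKT.\label{eq:three}
\end{align}
We integrate the three terms over $[a,\infty)$. By definition, $\int K(1-L_\alpha)=\alpha R(\tau)$. By Lemma~\ref{lem:one}, $\int KT=\E[R(\psi(c))]\leq\frac e2\alpha R(\tau)$. For the first term, consider
\[
\xi(u)=u^{m-1}\big((1-u^\rho)-\kappa(1-u)\big).
\]
Our choice of $\kappa$ makes $\int_0^1\xi=\frac{\rho}{m(m+\rho)}-\frac{\kappa}{m(m+1)}=0$. Since $(1-u^\rho)/(1-u)$ is increasing, $\xi$ is first negative and then positive, so it has nonnegative integral over every final segment of $[0,1]$. Substitute $u=L_\alpha(z)$. The weight $dz/du=1/(\alpha f(z))$ is non-decreasing, so Lemma~\ref{lem:weights} gives $\int_a^{\bar v}\xi(L_\alpha(z))\,dz\geq0$. That is, $\int K(1-L_\alpha^\rho)\geq\kappa\,\alpha R(\tau)$. Hence~\eqref{eq:three} integrates to at least $\eta\,\alpha R(\tau)$.

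For the second claim, note that
\[
(n-1)\kappa=\frac{m^2-1}{m+\rho}=\frac{(m^2-1)(n-1)}{mn-1}.
\]
The middle expression is at least $m-\rho$ because $\rho\geq1$. The last is at least $m-2$ if and only if $m(2n+1-m)\geq n+1$, which holds because $n+1\leq m\leq2n$. Both bounds on $\eta$ now follow from $m\geq en/2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Under optional purchase, $W_m(\alpha,a)+a-\tau=\Thr_m(\tau)$ by~\eqref{eq:thropt}, so Lemma~\ref{lem:many} proves the theorem.

Under mandatory purchase, the second-lowest of the $m$ costs exceeds $\tau$ with probability at most $m(1-\alpha)^{m-1}$. Also $\rho\to e/2$, so $\eta\geq1/2$ for large $n$. By~\eqref{eq:thrman} and Lemma~\ref{lem:many},
\begin{equation}\label{eq:slack}
\Thr_m(\tau)-\OPT_n\ \geq\ \tfrac12\alpha R(\tau)-\bar c\,m(1-\alpha)^{m-1}.
\end{equation}
Let $k=\max\{1,m\alpha\}$. Since $(1-\alpha q)^{m-1}\geq1/2$ for $q\leq1/(2k)$,
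\[
R(\tau)\ \geq\ \frac1{f(0)}\int_0^{\bar v}K\Fb f=\frac1{f(0)}\int_0^1(1-\alpha q)^{m-1}q\,dq\ \geq\ \frac1{16f(0)k^2}.
\]
Moreover, $\lambda R(\tau)=\int_0^1(1-\alpha q)^{m-1}dq\leq1/k$, so $\lambda\leq16f(0)k$. If $\alpha\leq1/2$, then
\[
0<g\big(G^{-1}(1/2)\big)\leq g(\tau)\leq\lambda\alpha\leq16f(0)k^2/m .
\]
If $\alpha>1/2$, then $k>m/2$. In both cases $k=\Omega(\sqrt m)$, and so $m\alpha=\Omega(\sqrt m)$. The first term on the right of~\eqref{eq:slack} is then $\Omega(m^{-3})$, while the second is $e^{-\Omega(\sqrt m)}$. Their difference is positive for large $n$.
\end{proof}

\section{Extension: Rules That Use Only the Order of Bids}\label{sec:rank}

We now prove Theorem~\ref{thm:rank}, and assume its hypotheses throughout. Define $\alpha$ and $\tau$ by~\eqref{eq:alpha}. Let $N\sim\mathrm{Bin}(n,\alpha)$ be independent of the costs, and let $N'=\max\{N,1\}$. The idea is to admit about $N'$ providers. We need two more lower bounds on $p_0$.

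\begin{lemma}\label{lem:rankcost}
$p_0\geq\E[C_{N'}]$.
\end{lemma}

\begin{proof}
If $\alpha=1$, then $p_0\geq\tau=\bar c$. Otherwise, write $\alpha=1-e^{-t}$ and $\chi(s)=G^{-1}(1-e^{-s})$. The function $\chi$ maps a standard exponential variable to a cost, and it is concave because $G$ is MHR. The $k$-th lowest of $n$ standard exponentials has mean $e_k=\sum_{j=0}^{k-1}1/(n-j)$, so $C_k\leq\chi(e_k)$.

View $N$ as the number of $n$ independent exponential clocks that have rung by time $t$. When $j<n$ have rung, $e_j$ jumps by $1/(n-j)$ at rate $n-j$. Hence $\E[e_N]\leq t$ and $\E[e_{N'}]\leq t+(1-\alpha)^n/n$. The right derivative of $\chi$ at $t$ is $(1-\alpha)/g(\tau)\leq1/g(\tau)$, so concavity gives
\[
\E[C_{N'}]\ \leq\ \tau+\frac{(1-\alpha)^n}{n\,g(\tau)}\ =\ \tau+\int_\tau^{\bar c}\Gb(c)^{n-1}\frac{g(c)}{g(\tau)}\,dc\ \leq\ p_0 .
\]
The last step uses $g(c)\leq g(\tau)$, $x_0\leq1$, and Lemma~\ref{lem:price}.
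\end{proof}

The second bound pays for excluding one provider when $N=n$. Let $d=V_n-V_{n-1}$. For identical costs, inequalities of this kind appear in~\cite{APN,EGW}.

\begin{lemma}\label{lem:variety}
$p_0\geq nd/2$.
\end{lemma}

\begin{proof}
Let $M=\max_{j\geq2}(v_j-P_j+p_0)$, so that $Q(p_0+s)=\E[\Fb(M+s)]$. By Lemma~\ref{lem:envelope}, $p_0$ maximizes $pQ(p)$. Taking the right derivative gives $x_0\leq p_0\,\E[f(M)]$.

Let $X$ be the maximum of $n$ fresh values. Then $\E[1/h(X)]=n\int F^{n-1}\Fb=nd$. We claim that $f(M)/h(X)\leq\Fb(M)+\Fb(X)$. If $M\geq X$, this follows from $f(M)\leq f(X)$. If $0\leq M<X$, it follows from $h(M)\leq h(X)$. If $M<0$, then $f(M)=0$. Taking expectations,
\[
nd\cdot\frac{x_0}{p_0}\ \leq\ nd\,\E[f(M)]\ \leq\ x_0+\frac1{n+1}\ \leq\ 2x_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For $0\leq k\leq n-1$, let
\[
\delta_k=C_{k+1}-C_k=\int_0^1\binom nk\frac{u^k(1-u)^{n-k}}{g(G^{-1}(u))}\,du .
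\]
Thus $(n+1)\delta_k$ is the mean of a fixed non-decreasing function of a $\mathrm{Beta}(k+1,n-k+1)$ variable. It follows that $\delta_k$ is non-decreasing in $k$, and so $\E[C_{N'}]\leq C_n\leq n\delta_{n-1}$.

Averaging Lemmas~\ref{lem:rankcost} and~\ref{lem:variety} with weights $1-2/n$ and $2/n$ now gives $p_0\geq\E[C_{N'}]+d-2\delta_{n-1}$. Averaging this once more with Lemma~\ref{lem:rankcost} gives
\begin{equation}\label{eq:both}
p_0\ \geq\ \E[C_{N'}]+\alpha^n(d-2\delta_{n-1}).
\end{equation}

Let $J=\min\{N',n-1\}$. If $N<n$, then $\Rank_n(J)+2\delta_J\geq V_{N'}-C_{N'}$. If $N=n$, which has probability $\alpha^n$, then $\Rank_n(J)+2\delta_J=V_n-C_n-(d-2\delta_{n-1})$. Using~\eqref{eq:both} and then~\eqref{eq:fmbound},
\[
\E\big[\Rank_n(J)+2\delta_J\big]\ \geq\ \E[V_{N'}]-p_0\ \geq\ W_n(\alpha,0)-p_0\ \geq\ \FM .
\]
Some realization $k$ of $J$ does at least as well as the average.
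\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M. Amador and K. Bagwell. Regulating a monopolist with uncertain costs without transfers. \emph{Theoretical Economics} 17, 2022.
\bibitem{APN} S. Anderson, A. de Palma, and Y. Nesterov. Oligopolistic competition and the optimal provision of products. \emph{Econometrica} 63, 1995.
\bibitem{Border} K. Border. Implementation of reduced form auctions: A geometric approach. \emph{Econometrica} 59, 1991.
\bibitem{BK96} J. Bulow and P. Klemperer. Auctions versus negotiations. \emph{American Economic Review} 86, 1996.
\bibitem{BK12} J. Bulow and P. Klemperer. Regulated prices, rent seeking, and consumer surplus. \emph{Journal of Political Economy} 120, 2012.
\bibitem{DRY} P. Dhangwatnotai, T. Roughgarden, and Q. Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior} 91, 2015.
\bibitem{Eden} A. Eden, M. Feldman, O. Friedler, I. Talgam-Cohen, and S. M. Weinberg. The competition complexity of auctions: A Bulow--Klemperer result for multi-dimensional bidders. \emph{EC}, 2017.
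\bibitem{EGW} M. Essaidi, K. Goldner, and S. M. Weinberg. When to limit market entry under mandatory purchase. arXiv:2002.06326, 2020. Later version: To regulate or not to regulate: Using revenue maximization tools to maximize consumer utility, \emph{SAGT}, 2024.
\bibitem{Glicksberg} I. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the AMS} 3, 1952.
\bibitem{JRW} J. Johnson, A. Rhodes, and M. Wildenbeest. Platform design when sellers use pricing algorithms. \emph{Econometrica} 91, 2023.
\bibitem{MW} P. Milgrom and R. Weber. Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10, 1985.
\bibitem{Myerson} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.
\bibitem{PS} J. Perloff and S. Salop. Equilibrium with product differentiation. \emph{Review of Economic Studies} 52, 1985.
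\bibitem{Prekopa} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34, 1973.
\bibitem{SW} D. Saban and G. Weintraub. Procurement mechanisms for assortments of differentiated products. \emph{Operations Research} 69, 2021.
\bibitem{Spulber} D. Spulber. Bertrand competition when rivals' costs are unknown. \emph{Journal of Industrial Economics} 43, 1995.
\bibitem{YZ} K. H. Yang and A. Zentefis. Market structure design. Working paper, 2022.
\end{thebibliography}

\appendix
\section{Omitted Proof from Section~\ref{sec:design}}\label{app:exist}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
First restrict prices to an interval $[0,b]$. Following~\cite{MW}, identify a strategy with a probability measure on $[0,\bar c]\times[0,b]$ whose first marginal is $G$. These measures form a convex and weakly compact set. Since $F$ is continuous, profit is a continuous function of one's cost and the price vector. The payoff from one strategy, when all rivals use another, is therefore jointly continuous and is linear in the first. So the best-response correspondence has a closed graph and nonempty convex values, and it has a fixed point~\cite{Glicksberg}. This is a symmetric equilibrium of the restricted game. So far we have used only the continuity of $F$.

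Now let $F$ be MHR and take $b=\bar c+1/h(0)$. Write $Q(p)=\E[\Fb(p+Y)]$, where $Y\geq-b$ is the utility of the consumer's best alternative. Since $b+Y\geq0$, MHR gives $Q(p)\leq e^{-h(0)(p-b)}Q(b)$ for $p\geq b$. The function $(p-c)e^{-h(0)p}$ is decreasing for $p\geq c+1/h(0)$. Hence no price above $b$ is better than $b$, and the restricted equilibrium is an equilibrium of the original game.
\end{proof}

\section{Calculations for the Examples}\label{app:examples}

Purchase is mandatory throughout. A common price that covers the costs of $k$ providers is at least $c_{(k)}$. Every Limited Entry rule therefore yields consumer utility at most
\[
U_n^*=\E\max_{1\leq k\leq n}\big(V_k-c_{(k)}\big).
\]
All but one of our examples use exponential values, sometimes with a small heavy tail added. Below, $\gamma$ is Euler's constant and $H_k$ is the $k$-th harmonic number.

\begin{lemma}\label{lem:exp}
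Fix $G$, let $A=\E[e^{-c}]$, and fix $0\leq\beta<(e-2)e^{-\bar c}/A$. Let $\varepsilon=\beta/n^2$ and $\Fb(z)=(1-\varepsilon)e^{-z}+\varepsilon e^{-z/n}$ for $z\geq0$. As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] If prices are i.i.d.\ in a fixed interval $[0,b]$, with $A_n=\E[e^{-P}]$, then
\[\E\max_i(v_i-P_i)=\log(nA_n)+\gamma+\beta+o(1).\]
\item[(b)] There are symmetric equilibria whose markups tend uniformly to $1$, and for which
\[\FM=\log(nA)+\gamma-1+\beta+o(1).\]
\item[(c)] $U_n^*\leq\log n+\gamma+\max_t\{\log G(t)-t+\beta G(t)\}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z\geq0$,
\[
T(z):=\Pr[v-P>z]=(1-\varepsilon)A_ne^{-z}+(1+O(1/n))\,\varepsilon e^{-z/n}.
\]
The maximum is at least $-b$ and is negative with exponentially small probability. Its mean is therefore $\int_0^\infty(1-(1-T)^n)+o(1)$. On $[0,\sqrt n]$, dropping the second term of $T$ changes the integral by $O(n^{3/2}\varepsilon)=o(1)$. What remains is $\E[H_{\mathrm{Bin}(n,(1-\varepsilon)A_n)}]+o(1)=\log(nA_n)+\gamma+o(1)$. On $[\sqrt n,\infty)$ we have $nT=o(1)$ uniformly, so that part of the integral is $(1+o(1))\int_{\sqrt n}^\infty nT=\beta+o(1)$.

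(b) Take a symmetric equilibrium of the game with prices restricted to $[0,b]$, where $b=\bar c+2$ (see Appendix~\ref{app:exist}). Let $Y=\max_{j\geq2}(v_j-P_j)\geq-b$. For $0<s\leq n$,
\[
\Pr[ne^{-Y}>s]=\big(1-(1-\varepsilon)A_ns/n-O(\varepsilon)\big)^{n-1}.
\]
This is $e^{-A_ns}+o(1)$ for each fixed $s$, and it is at most $\exp(-e^{-b}s/4)$ for large $n$. The event $Y<0$ has exponentially small probability. By dominated convergence, $n\E[e^{-Y}]=1/A_n+o(1)$. Since $Q(p)=\E[\Fb(p+Y)]$, for all $p\geq0$ we have
\[
(1-\varepsilon)e^{-p}\,\E[e^{-Y}\mathbf 1\{Y\geq0\}]\ \leq\ Q(p)\ \leq\ e^{-p}\,\E[e^{-Y}]+\varepsilon e^{(b-p)/n}.
\]
Hence $nQ(p)=e^{-p}/A_n+o(1)$ uniformly on $[0,b]$. The function $(p-c)e^{-p}$ has its unique maximum at $p=c+1$, so markups tend uniformly to $1$. It follows that $A_n\to A/e$, and that $n$ times the profit at cost $c$ tends to $e^{-c}/A$.

For a deviation to $p>b\geq c+2$, the upper bound on $Q$ gives, uniformly in $p$ and $c$,
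\[
n(p-c)Q(p)\ \leq\ \frac2e\cdot\frac{e^{-c}}A+\frac\beta e+o(1).
\]
By the assumption on $\beta$, no such deviation is profitable for large $n$. The formula for $\FM$ follows from (a).

(c) Bounding the heavy-tailed draws by their sum gives $V_k\leq H_k+\beta k/n\leq\gamma+\log(k+1)+\beta k/n$. Let $D_n$ be the uniform distance between $G$ and the empirical distribution of the costs. Then $k/n\leq G(c_{(k)})+D_n$, so
\[
\max_k\big(V_k-c_{(k)}\big)\leq\log n+\gamma+\max_{0\leq t\leq\bar c}\big\{\log\big(G(t)+D_n+\tfrac1n\big)-t+\beta G(t)\big\}+\beta D_n .
\]
Since $D_n\to0$ almost surely, bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
\emph{Parts (i) and (ii).} Let values be standard exponential, so $\beta=0$, and let costs be uniform on $[0,B]$, so $\psi(c)=2c$. This market is admissible. Up to $o(1)$ terms, Lemma~\ref{lem:exp} and~\eqref{eq:opt} give
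\[
\FM=\gamma+\log\frac{n(1-e^{-B})}{eB},\qquad U_n^*\leq\gamma+\log\frac n{eB},\qquad\OPT_n=\gamma+\log\frac{n(1-e^{-2B})}{2B}.
\]
Taking $B$ large proves (i). To match $\OPT_n$ with $\lfloor rn\rfloor$ providers, Limited Entry needs $r\geq\frac e2(1-e^{-2B})$, and the Free Market needs $r\geq\frac e2(1+e^{-B})$. Taking $B$ large in the first case and small in the second proves (ii).

In each of the next three examples, $\bar c/\mu$ stays bounded, so $n+1\geq2\bar c/\mu$ for large $n$.

\medskip\emph{Part (iii), costs without decreasing density.} Let values be standard exponential, and let $G(c)=(c/B)^\theta$ for any $\theta>1$. As $B\to\infty$, we have $B^\theta A\to\Gamma(\theta+1)$, while $B^\theta\max_tG(t)e^{-t}\leq(\theta/e)^\theta$. By Lemma~\ref{lem:exp}, the Free Market wins for large $B$ if
\[
\log\Gamma(\theta+1)-1-\theta\log\theta+\theta>0 .
\]
The left side vanishes at $\theta=1$. Its derivative is $(\log\Gamma)'(\theta+1)-\log\theta$, which is positive because $\log\Gamma$ is strictly convex and $\log\theta=\log\Gamma(\theta+1)-\log\Gamma(\theta)$.

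\medskip\emph{Part (iii), values that are not MHR.} Let costs be uniform on $[0,3]$, and take $\beta=0.1$ in Lemma~\ref{lem:exp}. This is allowed because $(e-2)e^{-3}/A>0.112$. Both densities are decreasing. The maximum in Lemma~\ref{lem:exp}(c) equals $-\log3-1-\log(29/30)$, so for large $n$,
\[
\FM-U_n^*\ \geq\ 0.1+\log(1-e^{-3})+\log(29/30)-o(1)\ >\ 0.01 .
\]

\medskip\emph{Part (iii), values without decreasing density.} Let costs be uniform on $[0,1]$, and let $\Fb(z)=(1-z)^{1/r}$ on $[0,1]$, where now $r=100$. Then $F$ is MHR with $h(0)=1/r$. Take the equilibrium of Proposition~\ref{prop:exist}, whose prices are at most $1+r$. Let $s=n^{-r/(r+1)}$. We show that
\[
\FM\geq1-(16+o(1))s\qquad\text{and}\qquad U_n^*\leq1-(20-o(1))s .
\]

Let $Z=\min_{j\geq2}(P_j+1-v_j)\in[0,r+2]$ and $S(y)=\Pr[Z>y]$. Then $\FM\geq1-\E[Z]$. The chosen provider almost surely charges at least its cost, so if its cost exceeds $c$, then $Z>c$. Hence $n\int_c^1x\leq S(c)$. Also, $\Pi(1)\leq\Pi(c')\leq(1+r)x(c')$ for almost every $c'$. Averaging over $c'\in[1/2,1]$ gives $n\Pi(1)\leq2(1+r)S(1/2)$.

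A provider with cost $c$ who charges $c+t$, for $t\in(0,1]$, wins whenever $1-v_1<t$ and $Z>c+2t$. Since $\Pi(c)=\Pi(1)+\int_c^1x$, we obtain
\begin{equation}\label{eq:decay}
n\,t^{1+1/r}S(c+2t)\ \leq\ n\Pi(c)\ \leq\ S(c)+2(1+r)S(1/2).
\end{equation}
Taking $c=1/4$ and $t=1/8$ shows that $S(1/2)\leq O(1/n)\,S(1/4)$. So for large $n$ and all $c\leq1/4$, the right side of~\eqref{eq:decay} is at most $2S(c)$. Taking $t=4s$ then gives $S(c+8s)\leq S(c)/2$ for $c\leq1/4$. Therefore $\int_0^{1/4}S\leq16s$ and $S(1/4)\leq2^{-\lfloor1/(32s)\rfloor}=o(s)$. This proves the bound on $\FM$.

For Limited Entry,
\[
1-V_k=\int_0^1(1-y^{1/r})^k\,dy=\frac{r!\,k!}{(k+r)!}\ \geq\ \frac{r!}{(k+r)^r}.
\]
Let $k_0=\lceil20ns\rceil$, and note that $(ns)^{-r}=s$. For $k\leq k_0$ we have $1-V_k\geq(1-o(1))\,s\,r!/20^r>20s$, because $r!/20^r\geq(5/e)^{100}$. For $k>k_0$ we have $c_{(k)}\geq c_{(k_0)}$, and $c_{(k_0)}/s\to20$ in probability. Hence $1-U_n^*\geq\E\min\{20s,c_{(k_0)}\}=(20-o(1))s$, as required.
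\end{proof}

\end{document}
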